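\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Witt}{\operatorname{Witt}}

\begin{document}

\title{Realising integral cohomology by orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
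We show that every simply connected finite complex with only even-dimensional cells, satisfying rational Poincar\'e duality in dimension at least six, has the integral cohomology ring of a closed orbifold modulo torsion. We also prove that oriented orbifolds carry exactly the same integral homology classes as manifolds. This turns out to be the only obstruction to realising a simply connected rational Poincar\'e complex of dimension at least five by an orbifold in degree one, and it produces torus graphs with Poincar\'e duality which come from no equivariantly formal orbifold.
\end{abstract}

\maketitle

\section{Introduction}

A closed oriented orbifold satisfies Poincar\'e duality over the rationals, by a theorem of Satake~\cite{Sat}, but usually not over the integers. Kawasaki~\cite{Ka} found that the integral cohomology of a weighted projective space is a lattice in $H^*(\CC P^n;\QQ)$ whose structure constants record the weights. Bahri, Franz and Ray~\cite{BFR} computed the equivariant version, and Darby, Kuroki and Song~\cite{DKS} extended it to torus orbifolds with vanishing odd cohomology. These works compute the rings of particular orbifolds. Here we ask which rings occur at all, and whether anything beyond rational duality is required.

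For manifolds a great deal more is required, even rationally. Sullivan~\cite{Su} and Barge~\cite{Ba} showed that a simply connected rational Poincar\'e space of dimension at least five is realised by a manifold precisely when its intersection form and its Pontryagin numbers satisfy certain arithmetic conditions. Sullivan removed the integrality conditions by allowing one conical singular point, whose link is an uncontrolled rational homology sphere. Over the integers there is also the obstruction of Thom~\cite{Th}: not every homology class is \emph{carried} by a manifold, that is, is the image of the fundamental class of a closed oriented smooth manifold.

In Section~2 we prove that Thom's obstruction applies to orbifolds unchanged. \emph{Every closed oriented orbifold receives a map of degree one from a closed oriented manifold} (Theorem~\ref{thm_resolution}). For orbifolds with a complex structure, or a complex structure normal to the strata, this is contained in the work of Abouzaid and Bai~\cite{AB}; see also~\cite{BX}. We need no such structure. The proof combines resolution of cyclic quotient singularities with the Euler characteristic argument of Becker and Gottlieb~\cite{BG}. The theorem imposes relations on the integral cohomology rings of orbifolds which are invisible over $\QQ$ (Example~\ref{ex_ring}).

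In Sections~3 and~4 we show that all the other obstructions disappear. Let $X$ be a simply connected finite complex satisfying rational Poincar\'e duality with respect to $\xi\in H_d(X;\ZZ)$, where $d\geq 5$. Then \emph{there is a rational homotopy equivalence from a closed oriented orbifold to $X$ which carries $\xi$ if and only if $\xi$ is carried by a manifold} (Theorem~\ref{thm_main}). The rational Pontryagin classes of the orbifold can be prescribed arbitrarily. If $X$ has only even-dimensional cells there is no condition at all, and \emph{there is a closed orbifold $W$ with $H^*(W;\ZZ)/\mathrm{torsion}\cong H^*(X;\ZZ)$ as rings} (Theorem~\ref{thm_even}). Kawasaki's phenomenon is therefore universal: every product structure which occurs for such a complex occurs for an orbifold. We also obtain a converse to Satake's theorem in the simply connected case (Corollary~\ref{cor_satake}).

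The orbifolds that we construct have singular sets of codimension as low as four, and they do not satisfy integral duality, so ordinary surgery does not apply to them. We use singularities in the style of Baas and Sullivan~\cite{Baas}, a classifying space for them in the style of Kazarian and Sz\H{u}cs~\cite{Sz}, surgery on one stratum at a time as in Browder and Quinn~\cite{BQ}, and Sullivan's comparison of a space with its rationalisation. The main new ingredient is in Section~3. One cyclic singular point at a time is enough to produce arbitrary rational characteristic numbers, and an exponential formula assembles these into an orbifold with all the numbers that we need.

In Section~5 we return to torus actions. In~\cite[Remark~4.13]{DKS} an orbifold torus graph is shown to have no geometric origin because Poincar\'e duality fails for it. Goertsches, Konstantis and Zoller proved that duality is the only obstruction to rational realisability for $3$-valent GKM-graphs with labels in $\ZZ^2$~\cite{GKZ1}, and found a further obstruction to realisation by manifolds with vanishing odd \emph{integral} cohomology~\cite{GKZ2}. We show that freeness and duality are not sufficient in general, even over $\QQ$ and even if orbifolds are allowed (Theorem~\ref{thm_graph}).

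Throughout, orbifolds are smooth, effective and oriented, and group actions preserve orientations. The (co)homology of an orbifold is that of its underlying space. Coefficients are rational unless they are shown.

\section{Oriented orbifolds}

A closed orbifold $W$ of dimension $d$ has a fundamental class $[W]\in H_d(W;\ZZ)$ and Pontryagin classes $p_i(W)\in H^{4i}(W)$. Suppose that the orders of all its local groups are invertible in a subring $\Lambda\subset\QQ$. Then the map from the classifying space of the orbifold to its underlying space is an isomorphism in $\Lambda$-cohomology. In particular, the integral characteristic classes of any orbibundle give characteristic numbers in $\Lambda$.

\begin{example}[Weighted projective space]\label{ex_wps}
Let $w_0,\dots,w_j$ be positive integers with no common factor, and let $h\in H^2(\PP(w_0,\dots,w_j))$ be the first Chern class of the orbibundle $\mathcal O(1)$. Then
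\[
\langle h^j,[\PP(w_0,\dots,w_j)]\rangle=\frac{1}{w_0\cdots w_j},
\]
and the total Pontryagin class is $\prod_i(1+w_i^2h^2)$.
\end{example}

We first resolve the quotient by a central subgroup of odd prime order, keeping track of a vector bundle and a section.

\begin{lemma}\label{lem_resolve}
Let $P$ be a compact Lie group and $Z$ a central subgroup of odd prime order $p$. Let $F$ be an oriented $P$-manifold in which $F^Z$ is nowhere dense, and $s$ a continuous equivariant section of an oriented $P$-vector bundle $E\to F$. Then there are an oriented $P/Z$-manifold $F'$, a proper equivariant map $\rho\colon F'\to F/Z$, and a continuous equivariant section $s'$ of an oriented $P/Z$-bundle $E'\to F'$ such that
\begin{enumerate}
\item the preimage of $(F\setminus F^Z)/Z$ is dense, and on it $\rho$ is a diffeomorphism which identifies $(E',s')$ with the quotient of $(E,s)$;
\item $s'$ vanishes exactly on the preimage of the zero set of $s$.
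\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-trivial character $\chi$ of $Z$. A real representation of $Z$ is canonically the sum of a trivial one and of complex representations on which $Z$ acts by $\chi^j$, for $1\leq j\leq (p-1)/2$. So the normal bundle of $F^Z$ is a sum $\nu=\bigoplus\nu_j$ of complex bundles, and near $F^Z$ the bundle $E$ is pulled back from a sum $E_0\oplus\bigoplus E_j$. These decompositions are $P$-invariant because $Z$ is central.

Let $V=\bigoplus V_j$ be a fibre of $\nu$, and let $L_j$ be the line bundle over $(V\setminus 0)/Z$ associated to $\chi^j$. The polynomials on $V$ of degree less than $p$ which transform by $\chi^j$ have no common zero outside the origin. They define a map from $(V\setminus 0)/Z$ to a projective space, under which $\mathcal O(1)$ pulls back to $L_j$. Take the closure of the graph of all these maps in the product of $V/Z$ and the projective spaces, and let $R$ be its functorial resolution of singularities~\cite[Chapter~3]{Ko}. The group $\prod GL(V_j)$ acts on $R$. The map $R\to V/Z$ is proper and is an isomorphism away from the origin, and each $L_j$ extends to an equivariant line bundle over $R$.

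We obtain $F'$ from $F/Z$ by replacing the tubular neighbourhood $\nu/Z$ of $F^Z$ with the associated bundle with fibre $R$. Over this bundle put $E'=E_0\oplus\bigoplus E_j\otimes L_j$. The group $Z$ acts trivially on $E'$, and away from the exceptional set $E'$ is the quotient of $E$. After rescaling, we may assume that this identification is an isometry for invariant metrics. The components of $s$ in the $E_j$, for $j\neq0$, vanish on $F^Z$. They therefore extend continuously by zero over the exceptional set, and this defines $s'$.
\end{proof}

Notice that the stabiliser of a point of $F'$ is contained in the image of the stabiliser of a point of $F$.

\begin{theorem}\label{thm_resolution}
For every closed oriented orbifold $W$ there are a closed oriented manifold $M$ and a map $f\colon M\to W$ with $f_*[M]=[W]$. Hence an integral homology class of a space is carried by an orbifold if and only if it is carried by a manifold.
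\end{theorem}

\begin{proof}
We may assume that $W$ is connected, of dimension $d>0$. Some odd multiple of any integral homology class is carried by a manifold~\cite[\S15]{CF}. It therefore suffices to find, for each odd prime $p$, a map from a manifold to $W$ whose degree is prime to $p$.

Let $F$ be the unitary frame bundle of $TW\otimes\CC$. This is a closed manifold on which $G=U(d)$ acts with finite stabilisers and with quotient $W$. The action is free over the non-singular part $W_{\rm reg}$. Let $T\subset G$ be the diagonal torus, $\Pi$ a Sylow $p$-subgroup of the symmetric group on $d$ letters, and $P=T\rtimes\Pi$. The Euler characteristic $\chi(G/P)=d!/|\Pi|$ is prime to $p$. Since $|\Pi|$ is odd, all the manifolds and bundles below are oriented.

Choose $q=mp^k$, with $m$ prime to $p$, such that the $q$-torsion subgroup $T[q]$ contains the stabiliser in $T$ of every point of $F$. For an integer $a$, let $V(a)$ be the following representation of $P$. Its coordinates are indexed by $\{1,\dots,d\}\times\Pi$, the group $\Pi$ permutes them diagonally, and $t\in T$ multiplies the coordinates in the $i$-th row $\{i\}\times\Pi$ by $t_i^a$. The stabiliser $H\subset P$ of a point of $F$ acts on $V(q)$ through $H/(H\cap T)\subset\Pi$, which permutes the coordinates freely. So $H$ fixes a vector with no zero coordinate. By the slice theorem and compactness, for some $r$ there is an equivariant map $\sigma\colon F\to V(q)^r$ such that none of the $d$ rows of $\sigma(x)$ is zero, for any $x\in F$.

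Let $V^\circ\subset V(p^k)^r$ be the open set of vectors with no zero row. Over $F_0=F\times V^\circ$ consider the product bundle $E_0$ with fibre $\mathfrak g/\mathfrak p\oplus V(q)^r$, and its equivariant section
\[
s_0(x,z)=(0,\;z^m-\sigma(x)),
\]
where the power is taken in each coordinate. The zero set of $s_0$ is compact, all stabilisers in $T$ lie in $T[p^k]$, and $\dim F_0/P-\operatorname{rank}E_0=d$. Over $W_{\rm reg}$ the action of $P$ on $F_0$ is free. On the fibre of $F_0/P$ over a point of $W_{\rm reg}$, the Euler number of the pair $(E_0,s_0)$ is
\begin{equation}\label{eq_degree}
\pm\,\chi(G/P)\,m^{\dim_\CC V(q)^r}.
\end{equation}
Indeed, $\mathfrak g/\mathfrak p$ gives the tangent bundle of $G/P$, and the second factor is the degree of the proper map $z\mapsto z^m-\sigma(x)$.

As $P/T$ is a $p$-group, $T[p^k]$ has a filtration by normal subgroups of $P$ whose successive quotients have order $p$ and are central in the corresponding quotients of $P$. Apply Lemma~\ref{lem_resolve} to each of them in turn. The torus $T/T[p^k]$ acts freely on the result, so we may divide by it and obtain a $\Pi$-manifold. Now apply the lemma along a central series of $\Pi$.

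We end with an oriented manifold mapping to $W$, an oriented vector bundle over it, and a section with compact zero set. Over $W_{\rm reg}$ these are still the quotients by $P$ of $F_0$, $E_0$ and $s_0$. Perturb the section within a compact set so that it is smooth and transverse to zero. Its zero set is then a closed oriented $d$-manifold. The degree of this manifold over $W$ is the number~\eqref{eq_degree}, which is prime to $p$.
\end{proof}

\begin{example}\label{ex_ring}
Give $x_1,\dots,x_4$ degree $2$. Let $\varphi\colon\ZZ[x_1,\dots,x_4]\to\ZZ$ be the linear map which is $1$ on $x_1^3x_2$ and on $x_1^2x_3x_4$, and $0$ on all other monomials. Let $R$ be the quotient of the polynomial ring by the ideal of those $y$ with $\varphi(yy')=0$ for all $y'$. Then $R$ is torsion-free, $R\otimes\QQ$ satisfies Poincar\'e duality in dimension $8$, and $y=x_1x_2-x_3x_4$ is zero in $R$.

Suppose that $R\cong H^*(W;\ZZ)/\mathrm{torsion}$ for a closed orbifold $W$. Lift the $x_i$ to $H^2(W;\ZZ)$ and pull them back to a manifold $M$ as in Theorem~\ref{thm_resolution}. Then $y$ is a torsion class on $M$. The Wu formula modulo $3$ gives $\langle P^1y,[M]\rangle\equiv\pm\langle p_1(M)y,[M]\rangle=0$. On the other hand,
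\[
\langle P^1y,[M]\rangle\equiv\pm\varphi(x_1^3x_2+x_1x_2^3-x_3^3x_4-x_3x_4^3)=\pm1 .
\]
So there is no such orbifold.
\end{example}

\section{Framed orbifolds}

\subsection{Definitions}
Fix positive even integers $k_1,\dots,k_s$, where $s=0$ is allowed. We regard $K=\prod_aK(\ZZ,k_a)$ as a topological abelian group. The classes represented by $K$ will be used to produce integral homology classes which are not dual to integral cohomology classes.

A \emph{colour} $\theta$ consists of two pieces of data. The first is a cone $C_\theta=\CC^{e_\theta/2}/\mu$, where $e_\theta\geq4$ and $\mu$ is a non-trivial finite cyclic group acting linearly, and freely away from the origin. The second is a map $(u_{\theta,a})_a\colon C_\theta\setminus 0\to K$ which is constant along rays and has $u_{\theta,a}=0$ whenever $k_a\geq e_\theta$. For a finite set $\Theta$ of colours and $J\in\NN^\Theta$, we write
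\[
C_J=\prod_\theta C_\theta^{J_\theta},\qquad e_J=\sum_\theta J_\theta e_\theta,\qquad J!=\prod_\theta J_\theta!.
\]

\begin{definition}\label{def_framed}
A \emph{$\Theta$-orbifold} is a compact orbifold $W$, possibly with boundary, together with the following data.
\begin{enumerate}
\item At each point $x$, a multi-index $J(x)$ and the germ of a map $W\to C_{J(x)}$. This map sends $x$ to the vertex and is locally isomorphic to a projection $O\times C_{J(x)}\to C_{J(x)}$, with $O$ a manifold. Its components are the \emph{cone coordinates} at $x$. The cone coordinates at a nearby point $y$ are those cone coordinates at $x$ which vanish at $y$, in the same order.
\item For each $a$, a map $u_a\colon W\setminus S_a\to K(\ZZ,k_a)$, where $S_a$ is the set of points having a cone coordinate of a colour $\theta$ with $e_\theta>k_a$. Near each point $x$ the difference $u_a-\sum_v u_{\theta(v),a}\circ v$ is required to extend continuously. Here $v$ runs over the cone coordinates at $x$, and $\theta(v)$ is the colour of $v$.
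\end{enumerate}
\end{definition}

The stratum $W_J=\{x\mid J(x)=J\}$ is an oriented manifold of codimension $e_J$, and it has a product neighbourhood modelled on $W_J\times C_J$. The extensions in (2) restrict to a map $u_J\colon W_J\to K$. A manifold with a map to $K$ is a $\Theta$-orbifold. So is a product of $\Theta$-orbifolds: within each colour we list the cone coordinates of the first factor first, and we add the maps $u_a$.

Besides its Pontryagin classes, a $\Theta$-orbifold has two families of rational classes.

The set $S_a$ has codimension at least $k_a+2$, so $u_a$ defines a class $u_a(W)\in H^{k_a}(W)$. The maps $u_{\theta,a}$ are rationally trivial, so the restrictions of these classes to $W_J$ are given by $u_J$. If $W$ is closed of dimension $d$, then $H_{d-k_a}(W;\ZZ)\cong H_{d-k_a}(W,S_a;\ZZ)$ for reasons of dimension. Capping $u_a$ with the fundamental class of $W\setminus S_a$, we see that
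\begin{equation}\label{eq_weil}
u_a(W)\cap[W]\ \text{ lies in the image of }\ H_{d-k_a}(W;\ZZ).
\end{equation}

Next, choose a form of top degree on $C_\theta$, with integral $1$ and supported very near the vertex. The sum of its pull-backs along all cone coordinates of colour $\theta$ is a closed form on $W$. It represents a class $\tau_\theta(W)\in H^{e_\theta}(W)$, which is dual to the locus $J_\theta(x)\geq1$. Each of the summands has square zero. Hence the class
\begin{equation}\label{eq_thom}
\tau^J/J!\,=\,\prod_\theta\tau_\theta(W)^{J_\theta}/J!
\end{equation}
is supported on the union of the strata $W_{J'}$ with $J'\geq J$, and along $W_J$ it is the Thom class. Both $u_a$ and $\tau_\theta$ are additive under products.

\subsection{Characteristic numbers}
Consider the Hopf algebras
\[
\cP_0=\QQ[p_1,p_2,\dots,u_1,\dots,u_s]\qquad\text{and}\qquad\cP=\cP_0[\tau_\theta\mid\theta\in\Theta].
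\]
The coproduct is the Whitney formula on the $p_i$, and the other generators are primitive. The graded duals are commutative algebras $\hh_0$ and $\hh=\hh_0[\sigma_\theta\mid\theta\in\Theta]$, where $\sigma_\theta^k/k!$ is dual to $\tau_\theta^k$. The characteristic numbers of a closed $\Theta$-orbifold $P$ form an element $c(P)\in\hh$, and $c(P\times P')=c(P)c(P')$.

By a \emph{block} we mean a closed orbifold with at most one singular point, at which it is the cone on a lens space with its complex orientation.

\begin{lemma}\label{lem_divide}
Let $T$ be a torus, possibly trivial, and let $e=2j\geq4$. The characteristic numbers of $e$-dimensional blocks equipped with principal $T$-orbibundles generate $H_e(BT\times BSO;\QQ)$ as an abelian group.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the subgroup that they generate. Let $\Lambda$ be the lattice dual to the degree $e$ part of $\ZZ[x_1,\dots,x_r,p_1,p_2,\dots]$, where $H^*(BT;\ZZ)=\ZZ[x_1,\dots,x_r]$. By Thom's theorem~\cite{Th}, manifolds already give a subgroup of finite index in $\Lambda$.

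Fix a prime $p$, a power $\ell$ of $p$, a vector $\gamma\in\ZZ^r$, and positive integers $w_1,\dots,w_j$ prime to $p$. Equip $\PP=\PP(w_1,\dots,w_j,\ell)$ with the $T$-orbibundle having $x_i=\gamma_ih$. Near the last coordinate point, $\PP$ is the cone on a lens space of order $\ell$. Complex bordism of $BT$ vanishes in odd degrees, so this lens space with its $T$-bundle bounds a manifold $N$. The union of the cone and $N$ is a block. Let $z$ be its class. Its only non-trivial local group is a $p$-group, so $z\in\Lambda[1/p]$.

The difference between $z$ and the class of $\PP$ is the class of the union of $N$ and the complement of the cone in $\PP$. All local groups of this union have order prime to $p$, so the difference lies in $\Lambda_{(p)}$. For an integral polynomial $\Phi$, let $\Phi(\gamma,w)$ be the result of substituting $\gamma_i$ for $x_i$ and the $i$-th elementary symmetric function of $w_1^2,\dots,w_j^2$ for $p_i$. By Example~\ref{ex_wps},
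\[
z(\Phi)\equiv\frac{1}{\ell}\cdot\frac{\Phi(\gamma,w)}{w_1\cdots w_j}\pmod{\ZZ_{(p)}}.
\]
The admissible pairs $(\gamma,w)$ are Zariski dense. So the functionals $\Phi\mapsto\Phi(\gamma,w)/w_1\cdots w_j$ span $\Lambda\otimes\QQ$, and their $\ZZ_{(p)}$-span contains $p^c\Lambda_{(p)}$ for some $c$ which does not depend on $\ell$. Letting $\ell$ grow, we see that the elements $z$ generate $\Lambda[1/p]/\Lambda\cong(\Lambda\otimes\QQ)/\Lambda_{(p)}$.

This holds for every $p$, so $\mathcal Z+\Lambda=\Lambda\otimes\QQ$. The quotient $(\Lambda\otimes\QQ)/\mathcal Z$ is therefore finite. It is also divisible, and hence trivial.
\end{proof}

If $4\mid d$, the intersection form of a closed $d$-dimensional orbifold has a class in the Witt group $\Witt(\QQ)$, and this class is a bordism invariant. Recall that $\Witt(\QQ)$ is generated by the forms $\langle a\rangle$ with $a\in\NN\setminus 0$, and that the kernel of the signature $\Witt(\QQ)\to\ZZ$ has exponent $4$~\cite[Chapter~IV]{MH}.

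\begin{lemma}\label{lem_witt}
Let $d=4k>0$. Every element of $\Witt(\QQ)$ is the class of a disjoint union of $d$-dimensional blocks, with either orientation, whose Pontryagin numbers add up to zero.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the free abelian group on the $d$-dimensional blocks. Consider the Pontryagin numbers $c\colon\mathcal G\to H_d(BSO;\QQ)$ and the Witt class $w\colon\mathcal G\to\Witt(\QQ)$. The first map is onto by Lemma~\ref{lem_divide}. The second is onto because the block $\PP_a=\PP(1,\dots,1,a)$ has intersection form $\langle1/a\rangle\cong\langle a\rangle$. Hence $\Witt(\QQ)/w(\ker c)$ is a quotient of $H_d(BSO;\QQ)$, and so it is divisible.

By Example~\ref{ex_wps}, the $L$-number of $\PP_a$ is $1/a$ times a polynomial in $a$ of degree $2k$. For large $a$ it is therefore different from the signature, which is $1$. Some multiple $n\PP_a$ has the Pontryagin numbers of a manifold $N$. By the signature theorem for $N$, the element $n\PP_a-N$ of $\ker c$ has non-zero signature. So $\Witt(\QQ)/w(\ker c)$ has finite exponent, and being divisible it is trivial.
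\end{proof}

\subsection{Orbifolds with prescribed numbers}
From now on $X$ is a simply connected finite CW complex and $A=H^*(X)$. We fix a class $\xi\in H_d(X;\ZZ)$, with $d\geq5$, such that $\cap\,\xi\colon A^j\to H_{d-j}(X)$ is an isomorphism for all $j$. We also fix the following data:
\begin{itemize}
\item a closed oriented manifold $M$ and a map $f\colon M\to X$ with $f_*[M]=\xi$;
\item classes $u_a(M)\in H^{k_a}(M;\ZZ)$, for $1\leq a\leq s$;
\item arbitrary classes $\bar p_i\in A^{4i}$, for $i\geq1$.
\end{itemize}
Define $\bar u_a\in A^{k_a}$ by
\begin{equation}\label{eq_ubar}
\bar u_a\cap\xi=f_*(u_a(M)\cap[M]).
\end{equation}
We write $f$ for the given map to $X$ from any space over $X$.

\begin{proposition}\label{prop_numbers}
There are a finite set $\Theta$ of colours, classes $\bar\tau_\theta\in A^{e_\theta}$, and a closed $\Theta$-orbifold $W$ over $X$ with $f_*[W]=\xi$, such that
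\begin{equation}\label{eq_numbers}
f_*\big(\Phi(p(W),u(W),\tau(W))\cap[W]\big)=\Phi(\bar p,\bar u,\bar\tau)\cap\xi\qquad\text{for all }\Phi\in\cP .
\end{equation}
If $4\mid d$, we may also arrange that the intersection forms of $W$ and of $(X,\xi)$ have the same Witt class.
\end{proposition}

\begin{proof}
For a closed $\Theta$-orbifold $V$ over $X$, of any dimension, define $c_X(V)\in A\otimes\hh$ by
\[
c_X(V)(\Phi)\cap\xi=f_*(\Phi(V)\cap[V]).
\]
If $V\times P$ maps to $X$ through $V$, then $c_X(V\times P)=c_X(V)c(P)$. When $\dim V=d$, the element $c_X(V)$ lies in the commutative ring $\bigoplus_eA^e\otimes\hh_e$, whose ideal of positive terms is nilpotent. Let $g_0\in A\otimes\hh_0$ be the ring homomorphism $\Phi\mapsto\Phi(\bar p,\bar u)$. Then~\eqref{eq_numbers} says that
\begin{equation}\label{eq_goal}
c_X(W)=g_0\cdot\exp\Big(\sum_\theta\bar\tau_\theta\sigma_\theta\Big).
\end{equation}

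Both $g_0$ and $c_X(M)$ have constant term $1$, so we may put
\[
\delta=\log g_0-\log c_X(M)=\sum_{e>0}\delta_e,\qquad\delta_e\in A^e\otimes(\hh_0)_e .
\]
Since $u_a$ is primitive, it annihilates products of elements of positive degree. Hence $\delta(u_a)=g_0(u_a)-c_X(M)(u_a)$, which is zero by~\eqref{eq_ubar}. So $\delta_e\in A^e\otimes\hh'_e$, where $\hh'_e\subset(\hh_0)_e$ is the annihilator of the generators $u_a$ of degree $e$. This is the dual of the degree $e$ part of $\QQ[p_i,u_a\mid k_a<e]$. In particular $\delta_2=0$.

Let $P$ be a block of even dimension $e\geq4$, equipped with line orbibundles with Chern classes $x_a$, one for each $a$ with $k_a<e$. Away from the singular point, let $u_a$ represent $x_a^{k_a/2}$ if $k_a<e$, and let $u_a=0$ otherwise. We choose these maps to be constant along rays near the singular point. That point then defines a colour $\theta$, and $P$ is a $\{\theta\}$-orbifold with
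\[
c(P)=\psi(P)+\sigma_\theta,\qquad\psi(P)\in\hh'_e .
\]
If $P$ is smooth, there is no colour and the term $\sigma_\theta$ is omitted. The substitution $u_a\mapsto x_a^{k_a/2}$ is injective on polynomials. By Lemma~\ref{lem_divide}, the elements $\psi(P)$ therefore generate $\hh'_e$ as an abelian group.

Let $R$ be the image of $H^*(X;\ZZ)$ in $A$. By Thom's theorem, closed manifolds mapping to $X\times K$ give a lattice of full rank in each group $H_n(X\times BSO\times K)$. So there is an integer $N\geq1$ with the following property: for each homogeneous $r\in R$, the element $Nr\,c_X(M)$ is equal to $c_X(V)$ for a closed manifold $V$ of dimension $d-\deg r$.

Expand each $\delta_e$ in a basis of $A^e$ chosen inside $N\,d!\,R$, and write the coefficients as integer combinations of elements $\psi(P)$. We obtain blocks $P_1,\dots,P_n$ and classes $t_i\in N\,d!\,R$, with $\deg t_i=\dim P_i$, such that
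\[
\delta=\sum_it_i\,\psi(P_i).
\]
Let $\Theta$ contain a separate colour $\theta_i$ for each singular block $P_i$, and put $\bar\tau_{\theta_i}=t_i$. Then
\[
g_0\exp\Big(\sum_\theta\bar\tau_\theta\sigma_\theta\Big)
=c_X(M)\exp\Big(\sum_it_i\,c(P_i)\Big)
=\sum_{I\in\NN^n}\frac{t^I}{I!}\,c_X(M)\,c(P^I),
\]
where $P^I=\prod_iP_i^{I_i}$. The sum is finite, and for $I\neq0$ we have $t^I/I!\in NR$. So $(t^I/I!)\,c_X(M)=c_X(M_I)$ for a closed manifold $M_I$ of dimension less than $d$. Thus
\[
W=M\ \sqcup\ \bigsqcup_{I\neq0}M_I\times P^I
\]
satisfies~\eqref{eq_goal}. The terms with $I\neq0$ map to $X$ through manifolds of smaller dimension, so $f_*[W]=\xi$.

Finally, suppose that $4\mid d$. Use Lemma~\ref{lem_witt} to add to $W$ a disjoint union of blocks which corrects its Witt class. Give these blocks constant maps to $X$ and zero maps to $K$. Each new singular point receives a new colour $\theta$, and we let $\bar\tau_\theta\in A^d$ be the class with $\langle\bar\tau_\theta,\xi\rangle=\pm1$, according to the orientation of its block. Both sides of~\eqref{eq_goal} then change by the sum of the new terms $\bar\tau_\theta\sigma_\theta$.
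\end{proof}

\section{Surgery on framed orbifolds}

We keep the notation of Proposition~\ref{prop_numbers}. Our aim is to replace $W$ by a $\Theta$-orbifold for which $f$ is an isomorphism in rational homology, and on which the classes $p_i$ and $u_a$ are pulled back from $\bar p_i$ and $\bar u_a$.

\subsection{An ambient orbifold}
Let $D_J\subset C_J$ be a product of small truncated cones. A \emph{handle of type $J$} is a copy of $D^{i+1}\times D^j\times D_J$. It is attached to the boundary of a $\Theta$-orbifold along the product of $D_J$ with a framed embedded $i$-sphere in the stratum $J$ of the boundary. The cone coordinates extend over the handle. Among the strata, it attaches an ordinary handle to the stratum $J$ and otherwise changes only strata $J'<J$.

\begin{lemma}\label{lem_ambient}
There is a simply connected $\Theta$-orbifold $\cN$ over $X$, with boundary, which contains $W\times D^n$ in codimension zero for some $n$ and has the following properties.
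\begin{enumerate}
\item Its strata are the $\cN_J$ with $e_J\leq d+1$. For each of them, the map $\cN_J\to Y=X\times BSO\times K$ given by $f$, the stable tangent bundle and $u_J$ is $(d+2)$-connected.
\item The map $A\otimes\cP\to H^*(\cN)$ is an isomorphism in degrees at most $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the disjoint union of $W$ and the $D_J$ with $e_J\leq d+1$, multiplied by discs so that all have the same dimension. Treat the strata in order of decreasing $e_J$.

The space $Y$ is simply connected and of finite type, and each stratum has the homotopy type of a finite complex. So finitely many cells make the map $\cN_J\to Y$ into a $(d+2)$-connected one. We realise these cells by handles of type $J$. After multiplying $\cN$ by a large disc, an attaching sphere can be embedded in the boundary of the stratum. Its null-homotopy in $BSO$ frames it, and its null-homotopy in $X$ extends $f$. Its null-homotopy in $K$ extends $u_a-\sum_vu_{\theta(v),a}\circ v$ over the handle, and hence extends $u_a$. Strata treated earlier are not affected. This proves (1). As the top stratum is simply connected, so is $\cN$.

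For (2), filter $\cN$ by open unions of strata. By the Thom isomorphism, the first page of the resulting spectral sequence is $\bigoplus_JH^{*-e_J}(\cN_J)$. In the degrees concerned, the restriction $A\otimes\cP_0=H^*(Y)\to H^*(\cN_J)$ is an isomorphism. By~\eqref{eq_thom}, in total degrees at most $d+1$ the first page has a basis represented by the global classes $y\,\tau^J/J!$, where $y$ runs over a basis of $H^*(Y)$. These support no differentials, so they form a basis of $H^*(\cN)$ in those degrees.
\end{proof}

Consider the product of Eilenberg--MacLane spaces
\[
E=\prod_iK(\QQ,4i)\times\prod_aK(\QQ,k_a)\times\prod_\theta K(\QQ,e_\theta).
\]
Let $\Delta\colon\cN\to E$ represent the differences
\[
p_i(\cN)-f^*\bar p_i,\qquad u_a(\cN)-f^*\bar u_a,\qquad\tau_\theta(\cN)-f^*\bar\tau_\theta .
\]
Let $U\to\cN$ be the pull-back of the path fibration of $E$, and let $U_J$ be its restriction to $\cN_J$.

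By Lemma~\ref{lem_ambient}(2), the map $(f,\Delta)\colon\cN\to X\times E$ is an isomorphism in rational homology in degrees at most $d+1$. Passing to homotopy fibres over $E$, we find that
\begin{equation}\label{eq_U}
f_*\colon H_j(U)\to H_j(X)\ \text{ is an isomorphism for }j\leq d.
\end{equation}
Each $U_J$ is a principal $\Omega E$-fibration over a simply connected space of finite type. It is therefore connected and nilpotent~\cite{HMR}, with finite-dimensional rational homotopy groups. Its fundamental group is the cokernel of $\pi_2(\cN_J)\to\pi_2(E)$. By Lemma~\ref{lem_ambient}(1) this is an abelian torsion group, and it is trivial if $s=0$.

A \emph{normal map} from a $\Theta$-orbifold $V$ to $\cN$ is a smooth map $g$ under which the cone coordinates and the maps $u_a$ pull back to those of $V$, together with a stable isomorphism $TV\cong g^*T\cN$ which respects the orientations and the cone coordinates. It restricts on each stratum to a normal map of manifolds. The inclusion of $W$ in $\cN$ is an example.

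\begin{lemma}\label{lem_lift}
The inclusion $W\to\cN$ is normally bordant to a normal map which lifts to $U$.
\end{lemma}

\begin{proof}
Let $\Omega_*(\cN,U)$ be the bordism group of normal maps $V\to\cN$ with a lift of $\partial V$ to $U$. We claim that the fundamental class gives an isomorphism $\Omega_*(\cN,U)\to H_*(\cN,U;\QQ)$.

Let $\cN'$ be an open union of strata in which $\cN_J$ is closed, and write $U'$ for the restriction of $U$ to $\cN'$. Passing to the stratum $J$, and removing its product neighbourhood, gives the usual exact sequence of Conner--Floyd type,
\[
\cdots\to\Omega_n(\cN'\setminus\cN_J,U'\setminus U_J)\to\Omega_n(\cN',U')\to\Omega_{n-e_J}(\cN_J,U_J)\to\cdots.
\]
It maps to the corresponding sequence in rational homology, given by the Thom isomorphism. So it is enough to prove the claim for a single stratum. There $\Omega_*(\cN_J,U_J)$ is the homotopy of a relative Thom spectrum whose integral homology is $H_*(\cN_J,U_J;\ZZ)$. These groups are rational vector spaces, because the reduced integral homology of the fibre $\Omega E$ is rational. The Hurewicz map of this spectrum is therefore an isomorphism, which proves the claim.

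By~\eqref{eq_numbers}, the image of $[W]$ in $H_d(X\times E)$ is $\xi\times\mathrm{pt}$. By~\eqref{eq_U} this is also the image of a class in $H_d(U)$. Since $H_d(\cN)\to H_d(X\times E)$ is injective, $[W]$ vanishes in $H_d(\cN,U)$. So $W$ vanishes in $\Omega_d(\cN,U)$, as required.
\end{proof}

\subsection{Surgery}

\begin{proposition}\label{prop_surgery}
There is a closed connected $\Theta$-orbifold $W$ over $X$, with finite fundamental group and $f_*[W]=\xi$, such that $f$ is an isomorphism in rational homology and
\[
p_i(W)=f^*\bar p_i,\qquad u_a(W)=f^*\bar u_a .
\]
If $s=0$, then $W$ is simply connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_lift} we may assume that the normal map $W\to\cN$ lifts to $U$. Such a lift implies the two displayed equations. We shall modify $W$ by normal bordisms which lift to $U$. These preserve $f_*[W]$ and the Witt class.

An ordinary surgery on the normal map $W_J\to U_J$ attaches a handle to $W_J\times[0,1]$. Multiplying this handle by $D_J$ gives a handle of type $J$. The normal map extends over it by means of the product neighbourhood of $\cN_J$, and the lift extends by the homotopy lifting property. In this way we can perform surgery on $W_J$, changing besides it only strata $J'<J$.

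\emph{Below the middle dimension.} Let $m=\lfloor d/2\rfloor$. Put $r_0=m$, and $r_J=m+1-e_J$ for $J\neq0$. In order of decreasing $e_J$, we arrange that
\begin{equation}\label{eq_connected}
H_j(U_J,W_J)=0\qquad\text{for }j\leq r_J.
\end{equation}
There is nothing to do if $r_J<0$. Otherwise $\dim W_J\geq2r_J$, and we only need surgeries on spheres of dimension less than $r_J$. First make $W_J$ non-empty and connected. Since $H_1(U_J)=0$, this is enough when $r_J\leq1$.

Suppose that $r_J\geq2$. The image $\pi$ of $\pi_1(W_J)$ in $\pi_1(U_J)$ is a finitely generated abelian torsion group, so it is finite. Finitely many surgeries on circles make $\pi_1(W_J)=\pi$. Let $U'_J$ be the covering space of $U_J$ with fundamental group $\pi$. The map $U'_J\to U_J$ is a rational equivalence of nilpotent spaces. By the rational Hurewicz theorem for the universal covers, the first non-zero group $\pi_j(U'_J,W_J)\otimes\QQ$ is finite-dimensional and maps onto $H_j(U_J,W_J)$, and the lower relative homology vanishes. Finitely many further surgeries~\cite[Chapter~1]{Wa} therefore kill these groups for $j\leq r_J$. This gives~\eqref{eq_connected}. It also shows that $H_{m+1}(U_0,W_0)$ is spanned by elements of $\pi_{m+1}(U'_0,W_0)$.

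Now apply the Thom isomorphism to one stratum at a time. By~\eqref{eq_connected}, we have $H_j(U,W)=0$ for $j\leq m$, and the map $H_{m+1}(U_0,W_0)\to H_{m+1}(U,W)$ is onto. In view of~\eqref{eq_U}, the map $f_*\colon H_j(W)\to H_j(X)$ is an isomorphism for $j<m$. Moreover, its kernel $\mathcal K$ in degree $m$ is spanned by the boundaries of elements of $\pi_{m+1}(U'_0,W_0)$. These are spheres in the manifold $W_0$.

\emph{The middle dimension.} Suppose that $d=2m+1$. By general position, a basis of $\mathcal K$ is represented by disjoint framed embedded spheres in $W_0$. They have duals in $H_{m+1}(W)$, so surgery on them replaces $H_m(W)$ by $H_m(W)/\mathcal K$ and leaves the lower homology unchanged.

Suppose that $d=2m$, so that $m\geq3$. Since $f$ has degree one, $H_m(W)$ is the orthogonal sum of $\mathcal K$ and a copy of $H_m(X)$. The intersection form on $\mathcal K$ has a Lagrangian $\mathcal L$. For odd $m$ this is because the form is skew, and for even $m$ because its Witt class is zero by Proposition~\ref{prop_numbers}. Choose elements $x_i\in\pi_{m+1}(U'_0,W_0)$ which give a basis of $\mathcal L$.

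Let $\lambda$ and $\mu$ be Wall's intersection and self-intersection forms over $\ZZ[\pi]$, where $\pi=\pi_1(W_0)$. The augmentation of each $\lambda(x_i,x_j)$ is zero. Replacing $x_i$ by $\sum_{g\in\pi}g\,x_i$ therefore makes every $\lambda(x_i,x_j)$ zero. We have $\lambda(x,x)=\mu(x)+(-1)^m\overline{\mu(x)}$ and $\mu(2x)=2\mu(x)+\lambda(x,x)$, so doubling each $x_i$ then makes $\mu(x_i)$ zero as well. By~\cite[Theorem~5.2]{Wa}, the $x_i$ are now represented by disjoint framed embedded spheres in $W_0$. Their classes still form a basis of $\mathcal L$. Surgery on them replaces $H_m(W)$ by $\mathcal L^\perp/\mathcal L\cong H_m(X)$ and leaves the lower homology unchanged.

In both cases $f_*$ is now an isomorphism in degrees at most $m$, and hence in all degrees by Poincar\'e duality. Finally, $\pi_1(W)$ is a quotient of $\pi_1(W_0)$. The latter group is finite, and it is trivial if $s=0$.
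\end{proof}

\subsection{Realisation}

We can now prove the main results.

\begin{theorem}\label{thm_main}
Let $X$ be a simply connected finite CW complex which satisfies rational Poincar\'e duality with respect to $\xi\in H_d(X;\ZZ)$, where $d\geq5$. The following are equivalent.
\begin{enumerate}
\item The class $\xi$ is carried by a closed oriented manifold.
\item The class $\xi$ is carried by a closed oriented orbifold.
\item There are a simply connected closed oriented orbifold $W$ and a rational homotopy equivalence $f\colon W\to X$ with $f_*[W]=\xi$.
\end{enumerate}
In \textup{(3)} we may take $W$ to have abelian local groups and $p_i(W)=f^*\bar p_i$, for any given classes $\bar p_i\in H^{4i}(X;\QQ)$.
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem~\ref{thm_resolution}. That (1) implies (3), together with the last assertion, is Proposition~\ref{prop_surgery} with $s=0$.
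\end{proof}

\begin{theorem}\label{thm_even}
Let $X$ be a simply connected finite CW complex with only even-dimensional cells, whose rational cohomology satisfies Poincar\'e duality in dimension $d\geq6$. Then there are a closed oriented $d$-dimensional orbifold $W$ and a map $f\colon W\to X$ which induces a ring isomorphism
\[
H^*(X;\ZZ)\,\cong\,H^*(W;\ZZ)/\mathrm{torsion}.
\]
We may take $W$ to have abelian local groups, finite fundamental group and arbitrarily prescribed rational Pontryagin classes.
\end{theorem}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence for the complex bordism of $X$ collapses, so every integral homology class of $X$ is carried by a manifold. Let $M'$ carry a generator $\xi$ of $H_d(X;\ZZ)$. Let $z_1,\dots,z_s$ be a homogeneous basis of the integral homology in degrees less than $d$, let $N_a$ carry $z_a$, and put $k_a=d-\deg z_a$. Take
\[
M=M'\ \sqcup\ \bigsqcup_aN_a\times S^{k_a},
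\]
where $N_a\times S^{k_a}$ maps to $X$ through $N_a$. Let $u_a(M)$ be pulled back from the generator of $H^{k_a}(S^{k_a};\ZZ)$ on the $a$-th summand, and be zero elsewhere. Then $f_*[M]=\xi$ and $\bar u_a\cap\xi=z_a$.

Let $W$ be given by Proposition~\ref{prop_surgery}. The class $u_a(W)\cap[W]$ is integral by~\eqref{eq_weil}, and
\[
f_*(u_a(W)\cap[W])=f_*(f^*\bar u_a\cap[W])=\bar u_a\cap\xi=z_a .
\]
Together with $f_*[W]=\xi$, this shows that $f_*\colon H_*(W;\ZZ)/\mathrm{torsion}\to H_*(X;\ZZ)$ is onto. It is injective because it is a rational isomorphism. The result follows by taking duals.
\end{proof}

\begin{example}
Let $k\geq2$. Attaching a $4k$-cell to a wedge of $2k$-spheres along a sum of Whitehead products realises any even symmetric integral form as a cup product. So every non-degenerate even form, unimodular or not, is the cup product form of a closed $4k$-dimensional orbifold whose cohomology modulo torsion lies in degrees $0$, $2k$ and $4k$. Similarly, the James reduced products of $S^{2k}$ give orbifolds whose cohomology rings modulo torsion are the truncated divided power algebras on a generator of degree $2k$.
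\end{example}

For the rational version we need the following standard observation.

\begin{lemma}\label{lem_finite}
Let $Z$ be a simply connected space whose total rational homology is finite-dimensional. Any map from a finite complex to $Z$ factors through a rational equivalence from a simply connected finite complex to $Z$.
\end{lemma}

\begin{proof}
Enlarge the complex so that it is simply connected and surjects onto $H_*(Z)$. By the rational Hurewicz theorem, the kernel in the lowest degree has a basis of spheres which are null-homotopic in $Z$. Attaching cells along them kills this kernel and creates no new rational homology. The process therefore terminates.
\end{proof}

\begin{corollary}\label{cor_satake}
Let $Z$ be a simply connected rational space satisfying Poincar\'e duality in dimension $d\geq5$. Choose any non-zero $\xi\in H_d(Z;\QQ)$ and any classes $\bar p_i\in H^{4i}(Z;\QQ)$. Then there is a rational homotopy equivalence $f\colon W\to Z$ from a simply connected closed orbifold with only isolated cyclic singularities, such that $f_*[W]=\xi$ and $p_i(W)=f^*\bar p_i$.

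In particular, a graded commutative $\QQ$-algebra $A$ with $A^0=\QQ$, $A^1=0$ and top degree $d\geq5$ is the cohomology of a closed oriented orbifold if and only if it satisfies Poincar\'e duality.
\end{corollary}

\begin{proof}
Take $s=0$. The reduced oriented bordism groups of $Z$ are rational, so they are isomorphic to $H_*((Z,\mathrm{pt})\times BSO)$. Hence there is a manifold $M\to Z$ carrying $\xi$ whose class agrees with $g_0$ except in the summand $A^d\otimes(\hh_0)_d$. By Lemma~\ref{lem_finite} we may replace $Z$ by a finite complex $X$. In the proof of Proposition~\ref{prop_numbers} we then have $\delta=\delta_d$, so every colour has $e_\theta=d$. The orbifold of Proposition~\ref{prop_surgery} thus has only isolated cyclic singularities.

The last assertion follows from Satake's theorem and the realisation of simply connected algebras by rational spaces~\cite{Su}.
\end{proof}

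\begin{remark}
Example~\ref{ex_ring} shows that the complex $X$ in Theorem~\ref{thm_even} cannot be replaced by an abstract torsion-free ring with rational duality. Our construction gives no control over the torsion in $H^*(W;\ZZ)$, and we do not know when it can be made to vanish.
\end{remark}

\section{An application: orbifold torus graphs}

Let $T=T^n$, and let $\epsilon_1^*,\dots,\epsilon_n^*$ be the standard basis of $H^2(BT;\ZZ)$. An orbifold torus graph $(\Gamma,\alpha)$, in the sense of~\cite[Definition~3.1]{DKS}, has a rational equivariant cohomology ring $H_T^*(\Gamma,\alpha;\QQ)$. Suppose that the graph comes from a closed torus orbifold with vanishing odd rational cohomology. Then this ring is free over $H^*(BT)$, and its quotient by $H^{>0}(BT)$ satisfies Poincar\'e duality in dimension $2n$. We show that these two conditions are not sufficient.

We use Tsuchiya's theorem~\cite[Theorem~4-1]{Ts}. It states that, at an odd prime, the annihilator in the Steenrod algebra of the Thom class $\mathsf U$ of $MSPL$ is the left ideal generated by the Milnor operations $Q_0$ and $Q_1$. In particular, at the prime $3$ we have $Q_2\mathsf U=q\,\mathsf U$ with $0\neq q\in H^{17}(BSPL;\FF_3)$.

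\begin{lemma}\label{lem_sphere}
For every sufficiently large $n$ there is a closed oriented PL manifold $\Sigma$ of dimension $n-1$ which is a rational homology sphere, and whose fundamental class is carried by no orbifold.
\end{lemma}

\begin{proof}
Let $Z$ be the homotopy fibre of the rationalisation of $BSPL$. It is simply connected and rationally acyclic, and $Z\to BSPL$ is an isomorphism in mod $3$ homology. By Lemma~\ref{lem_finite}, there is a rationally acyclic finite complex mapping to $BSPL$ on which $q$ is non-zero. For large $n$, thicken it to a compact PL $n$-manifold whose stable normal bundle is the given one~\cite{Wa2}, and let $\Sigma$ be the boundary. Then $\Sigma$ is a rational homology sphere. The inclusion of the boundary is highly connected, so $q(\nu_\Sigma)\neq0$.

The operation $Q_2$ is a derivation, and the top class of the Thom space of $\nu_\Sigma$ is spherical. Hence
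\[
\langle Q_2x,[\Sigma]\rangle=\pm\langle x\,q(\nu_\Sigma),[\Sigma]\rangle\qquad\text{for }x\in H^{n-18}(\Sigma;\FF_3).
\]
By duality this is non-zero for some $x$. On a smooth oriented manifold the same expression is always zero, because $H^{17}(BSO;\FF_3)=0$. So $[\Sigma]$ is carried by no smooth manifold. By Theorem~\ref{thm_resolution}, it is carried by no orbifold.
\end{proof}

Take the barycentric subdivision of a PL triangulation of $\Sigma$. Each vertex $i$ has a type $c(i)\in\{1,\dots,n\}$, and each top simplex has one vertex of each type. Let $\Gamma$ be the graph whose vertices are the top simplices, with an edge for each simplex of codimension one. If that simplex omits the type $c$, label both orientations of the edge by $\epsilon_c^*$. This defines a torus graph $(\Gamma,\alpha)$.

\begin{theorem}\label{thm_graph}
The ring $H_T^*(\Gamma,\alpha;\QQ)$ is free over $H^*(BT)$, and its quotient by $H^{>0}(BT)$ satisfies Poincar\'e duality in dimension $2n$. However, $(\Gamma,\alpha)$ is not the graph of any closed oriented torus orbifold with vanishing odd rational cohomology, even after rescaling its labels.
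\end{theorem}

\begin{proof}
The faces of $\Gamma$ correspond to the simplices of $\Sigma$. So $H^*_T(\Gamma,\alpha;\QQ)$ is the face ring $\QQ[\Sigma]$, by~\cite[Theorem~5.5]{MMP} or~\cite[Lemma~3.5]{DKS}. The classes $\epsilon_c^*=\sum_{c(i)=c}x_i$ form a system of parameters. Since $\Sigma$ is a manifold and a rational homology sphere, this ring is Gorenstein with socle degree $2n$~\cite[\S II.5]{St}. This proves the first assertion.

Suppose that $O$ is a torus orbifold as in the second assertion. By the localisation theorem~\cite{AP}, every component of the fixed set of a subtorus has vanishing odd rational cohomology. It therefore contains a $T$-fixed point, and its graph is connected by the Chang--Skjelbred lemma. Near a fixed point, $O$ is the quotient of $\CC^n$ by a finite diagonal group, and the weight of the coordinate $z_c$ is a non-zero multiple of $\epsilon_c^*$.

For each vertex $i$ of $\Sigma$, the fixed set of the $c(i)$-th coordinate circle thus has a component $O_i$ whose $T$-fixed points are exactly the top simplices containing $i$. Every point with infinite stabiliser lies in some $O_i$. To see this, take the component through that point of the fixed set of a circle in its stabiliser, and look at it near one of its $T$-fixed points. A non-empty intersection of some of the $O_i$ contains a $T$-fixed point, so the corresponding vertices span a simplex. For a top simplex $\sigma$, the intersection of the $O_i$ with $i\in\sigma$ is the single point $\sigma$.

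Choose invariant smooth functions $\phi_i\colon O\to[0,1]$ with $\phi_i=1$ on $O_i$. We take their supports so small that they intersect only when the $O_i$ do, and that the common support of the $\phi_i$ with $i\in\sigma$ lies in the chart around $\sigma$. In this chart we take $\phi_i$ to be a function of $|z_{c(i)}|$, strictly decreasing where its value lies strictly between $0$ and $1$.

Let $0<\varepsilon<1$ be a regular value of $\sum_i\phi_i$. The torus acts with finite stabilisers on its level set, so the quotient of the level set is a closed oriented orbifold $B$ of dimension $n-1$. The functions $\phi_i/\varepsilon$ are the barycentric coordinates of a map $B\to\Sigma$. In the chart around $\sigma$ an orbit is determined by $|z_1|,\dots,|z_n|$, so this map is a homeomorphism over the interior of $\sigma$. It therefore has degree $\pm1$, which contradicts Lemma~\ref{lem_sphere}.
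\end{proof}

\end{document}
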